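\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\rank}{\operatorname{rank}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{theorem}{section}
\title{Counting Ball Graphs in Polyhedral Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
McDiarmid and M\"uller showed that there are $n^{2n}e^{O(n)}$ unit disk graphs and $n^{3n}e^{O(n)}$ disk graphs on $n$ labelled vertices, and conjectured that each exponential factor has a limiting base.
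We prove the corresponding statement for every polyhedral norm, in every dimension $k\geq2$: there are $n^{kn}(\alpha+o(1))^n$ unit ball graphs and $n^{(k+1)n}(\beta+o(1))^n$ ball graphs.
The same proof gives growth constants for graphs of bounded boxicity and for parallelogram graphs.
The Euclidean case remains open.
\end{abstract}
\tableofcontents

\section{Introduction}
A list of $n$ sets has an intersection graph on $[n]=\{1,\ldots,n\}$, in which $i$ and $j$ are adjacent when the $i$th and $j$th sets meet.
If the sets are closed balls in a normed space, then the graph is called a ball graph.
If the balls have a common radius, then it is called a unit ball graph.
In the Euclidean plane these are the disk graphs and the unit disk graphs.
For the maximum norm on $\R^k$, the unit ball graphs are the graphs of cubicity at most $k$.

The difficulty in counting such graphs is that a graph has many representations, and the amount of freedom varies greatly from one graph to another.
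Suppose that each set is described by $d$ real parameters and that intersection is decided by polynomial inequalities.
Following Alon and Scheinerman \cite{alon}, Warren's theorem \cite{warren} bounds the number of graphs by $n^{(d+o(1))n}$.
Sauermann \cite{sauermann} proved a matching lower bound whenever any two of the sets can be told apart by a third in general position.
This covers all of the classes considered here, but it does not see factors that are exponential in $n$.
More is known in special cases.
On the line, Hanlon \cite{hanlon} enumerated interval graphs and unit interval graphs by generating functions, and Bukh and Jeffs \cite{bukh} estimated the number of interval graphs.
In the plane, McDiarmid and M\"uller \cite{mm} determined the numbers of unit disk graphs and disk graphs up to a factor $e^{O(n)}$, and made the following conjecture.

\begin{conjecture}[McDiarmid and M\"uller \cite{mm}]
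\label{conj:mm}
There are constants $\alpha$ and $\beta$ such that the number of unit disk graphs on $[n]$ is $n^{2n}(\alpha+o(1))^n$ and the number of disk graphs on $[n]$ is $n^{3n}(\beta+o(1))^n$.
\end{conjecture}

The conjecture is stated for the Euclidean norm, and we do not prove it for that norm.
Our main result answers the same question for every polyhedral norm, including the $\ell_1$ and $\ell_\infty$ norms.

\begin{theorem}
\label{thm:balls}
Let $k\geq2$, and fix a norm on $\R^k$ whose unit ball is a polytope.
There are constants $\alpha,\beta>0$ such that the numbers of unit ball graphs and of ball graphs on $[n]$ are, respectively,
\[n^{kn}(\alpha+o(1))^n\qquad\text{and}\qquad n^{(k+1)n}(\beta+o(1))^n.\]
\end{theorem}

Two translates $x+P$ and $y+P$ meet exactly when $x-y\in P-P$.
The first formula therefore holds for the translates of any $k$-dimensional convex polytope $P$, symmetric or not.
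Our second result concerns two other classical families.

\begin{theorem}
\label{thm:boxes}
For each $k\geq2$ there is a constant $\gamma_k>0$ such that the number of intersection graphs of $n$ axis-parallel boxes in $\R^k$ is $n^{2kn}(\gamma_k+o(1))^n$.
There is a constant $\gamma>0$ such that the number of intersection graphs of $n$ parallelograms spanning two fixed parallel lines is $n^{3n}(\gamma+o(1))^n$.
\end{theorem}

Both theorems follow from a general criterion, Theorem \ref{thm:main}.
The usual route to a growth constant is unavailable here, because disjoint unions of small graphs supply only $n^{n+o(n)}$ of the roughly $n^{dn}$ graphs that are needed.
Two ideas take its place.

The first idea is to represent a graph by a sparse system of about $dn$ linear equations, which we call a framework.
This is done with the broken circuit theorem for hyperplane arrangements.
Once the ends of its equations are labelled, a framework can be cut into local pieces, and many copies of these pieces can be reassembled into larger frameworks.
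The number of ways to do this is a ratio of factorials, and it has exactly the required size.

The second idea is a way to show that the reassembled systems still have solutions.
We measure every coordinate by its rank among all of the coordinates.
In these units the equations become nonlinear but uniformly Lipschitz, so they are almost linear at a small scale.
A counting argument shows that the linearized system of a typical framework is well conditioned, and a fixed point argument then solves almost all of the equations exactly.
Auxiliary vertices make up for the few equations that are lost.

\section{Background}
\subsection{Linear Rules}
\begin{definition}
A \textit{linear rule} in dimension $d$ consists of a nonempty open convex polyhedron $U\subseteq\R^d$, distinct nonconstant affine functions $f_1,\ldots,f_m$ whose gradients span $\R^d$, and a symmetric relation $\sim$ on $U$.
A pair $(x,y)$ is \textit{generic} if $f_a(x)\neq f_b(y)$ for all $a,b$.
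We require that, for generic pairs, the truth of $x\sim y$ depends only on the signs of the differences $f_a(x)-f_b(y)$.
\end{definition}

A configuration $(x_1,\ldots,x_n)\in U^n$ is \textit{generic} if $(x_i,x_j)$ is generic for all $i\neq j$.
Its graph has the edges $ij$ with $x_i\sim x_j$.
Let $s_n$ be the number of graphs of generic configurations in $U^n$.
The graph of a generic configuration is unchanged by small perturbations.
Concatenating two configurations and perturbing the result thus gives
\begin{equation}
\label{eq:super}
s_{n+n'}\geq s_ns_{n'}.
\end{equation}

Our hypothesis on the rule says that each $f_a$ can be compared with a threshold by testing adjacency to a suitable point.

\begin{definition}
Let $Z\subseteq U$ be compact and let $a\in[m]$.
A \textit{probe} for $(Z,a)$ consists of a bounded open interval $I\supseteq f_a(Z)$ and an affine bijection $g\colon\R\times\R^{d-1}\to\R^d$ with the following properties.
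\begin{enumerate}
\item Each coordinate of $g^{-1}$ is an affine function of one of $f_1,\ldots,f_m$.
\item The set $g(I\times(0,1)^{d-1})$, called the \textit{body} of the probe, has its closure in $U$.
\item For $x\in Z$ and $g(v,w)$ in the body with $f_a(x)\neq v$, the statement $x\sim g(v,w)$ is either always equivalent to $f_a(x)<v$, or always equivalent to $f_a(x)>v$.
\end{enumerate}
We call $v$ the \textit{threshold} of the point $g(v,w)$.
A linear rule is \textit{admissible} if one of the following holds.
\begin{enumerate}
\item[(A)] Every compact subset of $U$ has a probe for every $a$.
\item[(B)] We have $U=\R^d$ and $d\geq2$, the relation $x\sim y$ depends only on $x-y$ and implies that $x-y$ is bounded, and some closed cube has a probe for every $a$.
\end{enumerate}
\end{definition}

\begin{theorem}
\label{thm:main}
For every admissible linear rule in dimension $d$, the sequence $(s_n/n^{dn})^{1/n}$ converges to a positive real number.
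\end{theorem}

From now on, $C$, $c$, and the constants implied by $O(\cdot)$ are positive, depend only on the rule, and may change from line to line.

In case (A), we call $U$ the only \textit{zone}.
In case (B), the zones are the cubes in a lattice tiling of $\R^d$ by translates of the given cube, and we use only translates of the given probes.
In both cases there is a constant $C_0$ such that every compact subset of a zone has, for every $a$, a probe whose closed body is covered by at most $C_0$ zones.

\begin{lemma}
\label{lem:separate}
Suppose that the rule is admissible.
For each compact $Z\subseteq U$ and each $\rho>0$ there is a finite set $Y_0\subseteq U$ with the following property.
If $x,x'\in Z$ and $\abs{x-x'}\geq\rho$, then some $y\in Y_0$ forms generic pairs with $x$ and $x'$ and is adjacent to exactly one of them.
The property persists under small perturbations of $Y_0$.
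\end{lemma}
\begin{proof}
The condition on $(x,x',y)$ is open, so by compactness it suffices to find $y$ for a single pair $x\neq x'$.
In case (A), use a probe for $(\{x,x'\},a)$, where $f_a(x)\neq f_a(x')$.
In case (B), the set $\{y:y\sim0\}$ is bounded, and it has positive measure because probes exist.
Its translates by $x$ and $x'$ therefore differ on a set of positive measure.
\end{proof}

\subsection{Balls, Boxes, and Parallelograms}
\begin{proof}[Proof of Theorems \ref{thm:balls} and \ref{thm:boxes} from Theorem \ref{thm:main}]
In each class, slightly enlarging the sets and then perturbing them gives a generic representation of the same graph.
It remains to check admissibility.

Write the norm as $\max_{\mathbf n}\ip{\mathbf n}{\cdot}$, with one vector $\mathbf n$ for each facet of the unit ball.
For a given $\mathbf n$, choose a point $p$ with $\ip{\mathbf n}{p}=1$ and $\ip{\mathbf n'}{p}<1$ for all $\mathbf n'\neq\mathbf n$.

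Balls of radius $1/2$ with centers $x$ and $y$ meet exactly when $\ip{\mathbf n}{x}\leq\ip{\mathbf n}{y}+1$ for all $\mathbf n$.
If $x$ is near $0$ and $y$ is near $-p$, then only the inequality for the given $\mathbf n$ can fail.
Take $v=\ip{\mathbf n}{y}+1$, and complete $v$ to a coordinate system using functions $\ip{\mathbf n'}{y}$ restricted to short intervals.
This gives a probe for $\ip{\mathbf n}{\cdot}$ on a small cube around $0$, and shifting $v$ gives one for $\ip{\mathbf n}{\cdot}+1$.
Thus (B) holds with $d=k$.

For a ball with center $x$ and radius $r>0$, put $f_{\mathbf n}^\pm=\ip{\mathbf n}{x}\pm r$.
Two balls meet exactly when, for all $\mathbf n$, the value of $f_{\mathbf n}^-$ on the first is at most the value of $f_{\mathbf n}^+$ on the second.
Since $f_{\mathbf n}^+=-f_{-\mathbf n}^-$, it suffices to probe $f_{\mathbf n}^-$.
On the ball with center $-Tp$ and radius $T$ we have $f_{\mathbf n}^+=0$, while every other $f_{\mathbf n'}^+$ tends to infinity with $T$.
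Complete $v=f_{\mathbf n}^+$ to a coordinate system using functions $f_{\mathbf n'}^+$.
Let $v$ range over $I$, and keep the other coordinates within $1$ of their values on this ball.
For large $T$ this is a probe for a given compact set, so (A) holds with $d=k+1$.

For boxes, the functions $f_a$ are the $2k$ endpoints.
An endpoint is probed by a box whose opposite endpoint in that direction is $v$ and whose other faces are far away.
A parallelogram is given by two intervals $[l_1,r_1]$ and $[l_2,r_2]$ of equal length.
Two parallelograms are disjoint exactly when both intervals of one lie to the left of the corresponding intervals of the other.
We probe $r_1$ by taking $l_1'=v$ and $r_1',l_2'\in(T,T+1)$ with $T$ large, and the other endpoints are symmetric.
Thus (A) holds with $d=2k$ and $d=3$, respectively.
\end{proof}

\subsection{Three Tools}
Let $\mathcal A$ be a finite ordered list of affine hyperplanes, with repetitions allowed.
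For $S\subseteq\mathcal A$, let $F_S$ be the intersection of the members of $S$.
We say that $S$ is an \textit{nbc set} if its normals are linearly independent and no $e\in\mathcal A$ contains $F_{\{e'\in S\,:\,e'>e\}}$.
The first tool is a standard form of the theorems of Whitney \cite{whitney} and Zaslavsky \cite{zaslavsky}.

\begin{proposition}
\label{prop:nbc}
Let $\Omega$ be an open convex set.
\begin{enumerate}
\item The number of regions into which $\mathcal A$ cuts $\Omega$ is the number of nbc sets $S$ with $F_S\cap\Omega\neq\varnothing$.
\item Let $\mathcal W$ be another list of hyperplanes, and suppose that it cuts $F_S\cap\Omega$ into $\operatorname{reg}(S)$ regions.
Then $\mathcal A\cup\mathcal W$ cuts $\Omega$ into at least $\sum_S\operatorname{reg}(S)$ regions, where $S$ ranges over the nbc sets of $\mathcal A$ for which $F_S$ lies in no member of $\mathcal W$.
\end{enumerate}
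\end{proposition}
\begin{proof}
Let $e$ be the last hyperplane.
If $e$ misses $\Omega$ or repeats an earlier hyperplane, then deleting $e$ changes neither count in the first statement.
Otherwise, each count is the sum of its value after deleting $e$ and its value after restricting to $e$.
The first statement follows by induction.
For the second, place $\mathcal W$ before $\mathcal A$.
The union of $S$ with any nbc set of the restriction of $\mathcal W$ to $F_S$ is then an nbc set of $\mathcal W\cup\mathcal A$.
\end{proof}

\begin{theorem}[Vaaler \cite{vaaler}]
\label{thm:vaaler}
A linear subspace of dimension $p$ meets the cube $[-1,1]^t$ in a set of $p$-dimensional volume at least $2^p$.
\end{theorem}

The third tool is the restricted invertibility theorem of Bourgain and Tzafriri, in the form proved by Spielman and Srivastava.
We need it only for projections.

\begin{theorem}[Theorem 2 in \cite{ss}]
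\label{thm:ri}
Let $\Pi$ be an orthogonal projection of rank $p$ on $\R^t$, and let $0<\eps<1$.
There is a set of at least $\lfloor(1-\eps)^2p\rfloor$ coordinates such that $\norm{\Pi w}_2^2\geq\eps^2(p/t)\norm{w}_2^2$ for all $w$ supported on that set.
\end{theorem}

\section{Rulers}
Fix an admissible rule for the rest of the proof.
We will locate points by their adjacencies to auxiliary points, a device that also underlies the lower bounds in \cite{mm,sauermann}.
Here the auxiliary points must also contribute their full share of graphs.

\begin{lemma}
\label{lem:ruler}
Let $(I,g)$ be a probe, and let $I_1,\ldots,I_\ell$ be disjoint nonempty open subintervals of $I$.
For some $M$ with $\ell\leq M\leq2\ell$, there are at least $\ell^{dM}e^{-C\ell}$ generic configurations in $U^M$ with distinct graphs, each of which has a point in every set $g(I_t\times(0,1)^{d-1})$.
\end{lemma}
We call these configurations \textit{rulers}.
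\begin{proof}
We use induction on $\ell$.
Put $B=2dC_0$.
If $\ell<B$, then one configuration with $M=\ell$ suffices when $C$ is large.
Otherwise, put $\ell'=\lfloor\ell/B\rfloor$.
Choose one number from each $I_t$, and choose $\ell$ numbers from $(0,1)$ for each remaining coordinate.
Applying $g$ gives a grid $\Gamma$ of $\ell^d$ points, which we may take to avoid the boundaries of the zones.

The zones divide the closed body into at most $C_0$ compact sets $Z$.
For each such $Z$ and each of the $d$ functions $f_b$ occurring in $g^{-1}$, the function $f_b$ takes at most $\ell$ values on $\Gamma\cap Z$.
Take a probe for $(Z,b)$, and choose $\ell'$ short intervals that avoid these values and split them into groups of size at most $B$.
Induction gives a family of rulers for these intervals.

Now combine one ruler from each of these families with $\ell$ labelled points of $\Gamma$ having distinct thresholds, and perturb the result to make it generic.
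The total number of points is $M\leq\ell+2dC_0\ell'\leq2\ell$.
The graph determines which smaller rulers were used, and it then determines each of the $\ell$ grid points up to $C_0B^d$ possibilities.
Since $\ell'\geq\ell/2B$ and $dC_0\ell'\leq\ell/2$, the number of distinct graphs is at least
\[\ell!\,\ell^{(d-1)\ell}(C_0B^d)^{-\ell}(\ell/2B)^{d(M-\ell)}e^{-C\ell/2}.\]
This is at least $\ell^{dM}e^{-C\ell}$ if $C$ is large in terms of $d$ and $C_0$.
\end{proof}

\begin{corollary}
\label{cor:lower}
We have $s_n\geq(cn)^{dn}$ for all $n$.
\end{corollary}
\begin{proof}
Put $a_n=\log(s_n/n^{dn})$, so that $a_0=a_1=0$.
For $n\geq2$, apply Lemma \ref{lem:ruler} with $\ell=\lfloor n/2\rfloor$.
Together with (\ref{eq:super}), it gives $a_n\geq a_{n-M}-Cn$, where $0\leq n-M\leq2n/3$.
Iterating gives $a_n\geq-3Cn$.
\end{proof}

\section{Frameworks}
\subsection{From Graphs to Frameworks}
Let $\mathcal L$ be the set of hyperplanes $f_a(x)=f_b(y)$ in $\R^d\times\R^d$, and fix one such equation for each $h\in\mathcal L$.
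We say that $h$ is \textit{active} at a point of $h\cap U^2$ if the point lies on no other member of $\mathcal L$ and the truth of $x\sim y$ changes when $h$ is crossed there.

\begin{definition}
A \textit{tie} on $[n]$ is a triple $(i,j,h)$ with $i<j$ and $h\in\mathcal L$.
We identify it with the hyperplane $f_a(x_i)=f_b(x_j)$ in $\R^{dn}$, where $f_a(x)=f_b(y)$ is the equation of $h$.
Its \textit{normal} is the gradient of $f_a(x_i)-f_b(x_j)$.
Ties are ordered lexicographically, using a fixed order on $\mathcal L$.
A \textit{framework} is a set of ties, which we also view as a multigraph on $[n]$.
\end{definition}

\begin{example}
For unit squares, a tie says that two centers differ by exactly $1$ in one coordinate.
Writing $t_i$ for the first coordinate of the $i$th center, the ties $t_1=t_4+1$, $t_3=t_4+1$, and $t_3=t_2+1$ form a path.
They imply the smaller tie $t_1=t_2+1$, so they do not form an nbc set of any list containing that tie.
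\end{example}

There are $O(n^2)$ ties, so
\begin{equation}
\label{eq:trivial}
\text{the number of frameworks with $j$ ties is at most }n^je^{Cn}.
\end{equation}
Put $K=\lfloor\log n\rfloor$.

\begin{proposition}
\label{prop:frameworks}
For large $n$ there is a family $\mathcal H_n$ of at least $s_ne^{-o(n)}$ frameworks with the following properties.
Each $H\in\mathcal H_n$ has independent normals, and $r=dn-\abs H$ satisfies $0\leq r\leq n/\sqrt{\log n}$.
Moreover, there are a configuration $X=(x_i)\in F_H\cap U^n$ and numbers $t_0<\cdots<t_K$, depending on $H$, such that:
\begin{enumerate}
\item[(a)] Each value $f_a(x_i)$ lies in an interval $(t_{l-1},t_l)$, and each interval contains at most $2mn/K$ values.
\item[(b)] If $(i,j,h)\in H$, then $h$ is active at a point whose $2m$ values lie in the same intervals as those of $(x_i,x_j)$.
\item[(c)] If $e=(i,j,h)$ is any tie with $h$ active at $(x_i,x_j)$, then $e$ does not contain $F_{\{e'\in H\,:\,e'>e\}}$.
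\end{enumerate}
\end{proposition}
\begin{proof}
Regard $t=(t_0,\ldots,t_K)$ as a further variable.
Consider the $O(K^{2m})$ statements of the form ``$h$ is active at some point whose $2m$ values lie in these prescribed intervals.''
By Fourier--Motzkin elimination, each is a Boolean combination of $O(1)$ affine inequalities in $t$.
Let $\mathcal B$ be the arrangement in $\R^{dn}\times\R^{K+1}$ consisting of the hyperplanes of these inequalities, the hyperplanes $t_{l-1}=t_l$ and $f_a(x_i)=t_l$, and the facet hyperplanes of $U^n$.
It has $O(Kn)$ members.

Call a region of $\mathcal B$ \textit{balanced} if its points satisfy $X\in U^n$, $t_0<\cdots<t_K$, and (a).
Each of the $s_n$ graphs has a generic representation with $mn$ distinct values, so it arises in a balanced region.
For a balanced region $\Omega$, let $\mathcal A(\Omega)$ consist of all ties satisfying the conclusion of (b).
This list does not depend on the choice of $(X,t)\in\Omega$.
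Crossing any other tie inside $\Omega$ leaves the graph unchanged.
By Proposition \ref{prop:nbc}, $s_n$ is therefore at most the number of pairs $(\Omega,H)$ in which $H$ is an nbc set of $\mathcal A(\Omega)$ and $F_H\times\R^{K+1}$ meets $\Omega$.
Any point of this intersection satisfies (a), (b), and (c).

For a given $H$, the space $F_H\times\R^{K+1}$ has dimension $p=r+K+1$, so it meets at most $(CKn/p)^p$ regions of $\mathcal B$.
If $r\leq n/\sqrt{\log n}$, then this is $e^{o(n)}$.
By (\ref{eq:trivial}), each larger value of $r$ contributes at most
\[n^{dn-r}e^{Cn}\bigl(CK\sqrt{\log n}\bigr)^{r+K+1}\leq n^{dn}e^{-\frac12n\sqrt{\log n}}\]
pairs.
These are negligible by Corollary \ref{cor:lower}.
Let $\mathcal H_n$ consist of the frameworks in the remaining pairs.
\end{proof}

Corollary \ref{cor:lower}, Proposition \ref{prop:frameworks}, and (\ref{eq:trivial}) show that
\[\Phi=\limsup_{n\to\infty}\frac1n\log\frac{s_n}{n^{dn}}\]
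is finite.
To prove Theorem \ref{thm:main}, we must show that the lower limit is also $\Phi$.
From here on, $n$ runs through a sequence along which the upper limit is attained, and we pass to subsequences freely.
Thus $\abs{\mathcal H_n}\geq n^{dn}e^{(\Phi-o(1))n}$.

\subsection{Reassembling a Framework}
The construction in this subsection is the configuration model \cite{bender,bollobas} with prescribed neighborhoods, as developed by Bordenave and Caputo \cite{bc}.
We prove the version that we need.

Divide $[n]$ into $K$ intervals of nearly equal length, called \textit{blocks}.
Divide $[qn]$ into $K$ blocks that are $q$ times as long.
For $R\geq2$, a framework is \textit{$R$-spread} if no path or cycle of length between $1$ and $R$ has both ends in the same block.
In particular, it has no cycle of length at most $R$.
A \textit{colored framework} has a color from $[K]^m$ at each vertex.
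A tie $f_a(x_i)=f_b(x_j)$ is \textit{aligned} if the $a$th entry of the color of $i$ equals the $b$th entry of the color of $j$.

Fix $\Delta$ and $R$.
Let $G$ be a colored $R$-spread framework on $[n]$ with maximum degree at most $\Delta$.
Number the ties at each vertex $i$ by $1,\ldots,\deg i$, and call these numbers \textit{ports}.
Let $\tau_0(i)$ record the block, color, and degree of $i$.
Given $\tau_l$, the \textit{$l$-descriptor} of a tie $(i,j,h)$ with ports $p$ and $p'$ is $(\tau_l(i),p,h,\tau_l(j),p')$.
Let $\tau_{l+1}(i)$ record $\tau_l(i)$ and the $l$-descriptors of the ties at $i$, in port order.
The \textit{type} of $i$ is $\tau_{R+1}(i)$.

The \textit{census} $\mathfrak c=(n_\tau)$ records the number of vertices of each type.
It determines the number $M_\sigma$ of ties with each $R$-descriptor $\sigma$.
For fixed $\Delta$ and $R$, the number of possible types and the logarithm of the number of possible censuses are both bounded by a power of $\log n$.
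The \textit{main census} of $G$ is the census produced by the most port numberings, with an arbitrary choice if several qualify.
Define
\[W_q(\mathfrak c)=\frac{\prod_{\text{blocks }B\subseteq[n]}(q\abs B)!\ \prod_\sigma(qM_\sigma)!}{\prod_\tau(qn_\tau)!\ \prod_\tau(\deg\tau)!^{\,qn_\tau}}.\]

\begin{lemma}
\label{lem:census}
Let $\mathfrak c$ be a census of $G$, and let $\mathcal G_q$ be the set of colored frameworks on $[qn]$ that have a port numbering with census $q\mathfrak c$.
\begin{enumerate}
\item Every member of $\mathcal G_q$ is $R$-spread, and each of its paths of length at most $R$ has a copy in $G$ with the same blocks, colors, and hyperplanes $h$.
\item We have $\abs{\mathcal G_q}\geq W_q(\mathfrak c)\geq\bigl(W_1(\mathfrak c)e^{-o(n)}\bigr)^qq^{q\abs G}$, uniformly in $q$.
\item At most $W_1(\mathfrak c)e^{O(\sqrt n)}$ colored frameworks on $[n]$ have main census $\mathfrak c$, when $n$ is large.
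\end{enumerate}
\end{lemma}
\begin{proof}
Distribute the prescribed types among the vertices of each block.
For each $\sigma$, match the $qM_\sigma$ ports that call for the first end of $\sigma$ with the $qM_\sigma$ ports that call for the second end.
By induction on $l$, the resulting multigraph has the prescribed values of $\tau_l$ for all $l\leq R+1$.
A non-backtracking walk of length at most $R$ can therefore be copied into $G$, by starting at a vertex of the same type and following the same ports.
The copy visits distinct blocks, and hence so does the original walk.
In particular, no tie is repeated.

Every member of $\mathcal G_q$, equipped with suitable ports, arises exactly once from this construction.
This proves the first statement.
Each colored framework has $\prod_i(\deg i)!$ port numberings, which gives $\abs{\mathcal G_q}\geq W_q(\mathfrak c)$.
At least an $e^{-\sqrt n}$ fraction of these numberings produce the main census, which gives the third statement.
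The remaining inequality follows from $0\leq\log t!-t\log(t/e)\leq1+\log t$ for $t\geq1$.
\end{proof}

\subsection{A Typical Framework}
The family $\mathcal H_n$ contains an $e^{-O(n)}$ fraction of all frameworks with at most $dn$ ties.
This forces most of its members to share some features of a random framework.

\begin{lemma}
\label{lem:typical}
We can choose $H=H_n\in\mathcal H_n$ so that the following statements hold.
\begin{enumerate}
\item[(T1)] Let $\Sigma$ be a set of size at most $n^{1/4}$, let $\mu\colon\Sigma\to[1/n,1]$ have sum at most $1$, and let $\nu\colon\Sigma^2\times\mathcal L\to[1/n,n]$.
For $\chi\colon[n]\to\Sigma$, put $\nu_\chi(i,j,h)=\nu(\chi_i,\chi_j,h)$, and let $\bar\nu_\chi$ be the average of $\nu_\chi$ over all ties on $[n]$.
Then
\[\sum_\chi\ \prod_{i=1}^n\mu(\chi_i)\prod_{e\in H}\frac{\nu_\chi(e)}{\bar\nu_\chi}\leq e^{Cn}.\]
\item[(T2)] For each fixed $R$, deleting $o(n)$ ties makes $H$ into an $R$-spread framework.
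\item[(T3)] Fix $\Delta$ and $R$.
Suppose that a coloring aligns exactly $T$ ties on $[n]$, including all ties of $H$.
If $G\subseteq H$ is $R$-spread, with maximum degree at most $\Delta$ and main census $\mathfrak c$, then
\[W_1(\mathfrak c)\binom{T}{\abs{H\setminus G}}\geq n^{dn}e^{(\Phi-o(1))n}.\]
\end{enumerate}
\end{lemma}
\begin{proof}
By a diagonal argument, it suffices to show that each statement, with its parameters fixed, fails for an $o(1)$ fraction of $\mathcal H_n$.

For given $\mu$ and $\nu$, the sum of the left side of (T1) over all frameworks with $j$ ties is at most $(Cn^2)^j/j!\leq n^je^{Cn}$.
By Markov's inequality, (T1) with a large constant fails for at most an $e^{-n}$ fraction of $\mathcal H_n$.
Rounding $\mu$ and $\nu$ down to powers of $2$ changes the left side by a factor $e^{O(n)}$ and leaves only $e^{o(n)}$ choices.
A union bound proves (T1).

There are at most $C^ln^{l+1}/K$ paths and cycles of length $l$ with both ends in one block.
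Fix $l$ and $\gamma>0$, and put $t=\lceil\gamma n\rceil$.
The number of frameworks with at most $dn$ ties that contain $t$ of these paths and cycles, with no tie in common, is at most
\[\frac{(C^ln^{l+1}/K)^t}{t!}\,n^{dn-lt}e^{Cn}\leq n^{dn}e^{Cn}\left(\frac{eC^l}{\gamma K}\right)^t=o(\abs{\mathcal H_n}).\]
Deleting a maximal collection of this kind for each $l\leq R$ proves (T2).

The number $T$ is determined by $\mathfrak c$.
By Lemma \ref{lem:census}, at most $W_1(\mathfrak c)\binom Tje^{O(\sqrt n)}$ frameworks arise by adding $j$ aligned ties to a framework with main census $\mathfrak c$.
There are $e^{O(\sqrt n)}$ pairs $(\mathfrak c,j)$.
Those with $W_1(\mathfrak c)\binom Tj<\abs{\mathcal H_n}e^{-n/\log n}$ therefore account for $o(\abs{\mathcal H_n})$ frameworks.
This proves (T3).
\end{proof}

We fix these frameworks $H$, together with their data $r$, $X$, and $t$ from Proposition \ref{prop:frameworks}.

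\section{Linearization}
\subsection{Quantile Coordinates}
The gaps between the numbers $t_l$ may have very different sizes, so we first equalize them.
Let $\varphi\colon\R\to\R$ be the increasing piecewise linear function with $\varphi(t_l)=l/K$ and with slope $1$ outside $[t_0,t_K]$.
Put $u_a=\varphi\circ f_a$ and $u=(u_1,\ldots,u_m)$.
The values $u_a(x_i)$ lie in $[0,1]$, and
\begin{equation}
\label{eq:uniform}
\text{an interval of length $\lambda\geq1/K$ contains $O(\lambda n)$ of the values $u_a(x_i)$.}
\end{equation}

A \textit{grid} of mesh $\delta$ is a translate of $\delta\mathbb Z$ that avoids these values.
Its \textit{slabs} are the open intervals between consecutive grid points in $[-1,2]$.
A \textit{cell} is a nonempty subset of $\R^d$ obtained by prescribing a slab for each $u_a$.
Cells are bounded, open, and convex.
They are cut out by $O(1/\delta)$ hyperplanes in $m$ directions.
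Hence an affine subspace of dimension $p$ in $\R^d$ meets $O(\delta^{-p})$ closed cells, and the same holds in $\R^{2d}$ for products of two closed cells.

\begin{definition}
A cell $Q$ is \textit{$\xi$-straight} if there are a point $c_Q\in Q$, a set $\Lambda\subseteq[m]$ of size $d$, and an $m\times d$ matrix $D_Q$ of norm at most $C$ with the following properties.
The map $u_\Lambda=(u_a)_{a\in\Lambda}$ is a homeomorphism of $\R^d$.
The point $x_Q(z)$ defined by $u_\Lambda(x_Q(z))=u_\Lambda(c_Q)+\delta z$ satisfies
\begin{equation}
\label{eq:straight}
\norm{u(x_Q(z))-u(c_Q)-\delta D_Qz}_\infty\leq\xi\delta\qquad\text{for all }z\in[-2,2]^d.
\end{equation}
\end{definition}

The first step in the next proof is an analogue of Minty's parametrization of a monotone relation \cite{minty}.

\begin{lemma}
\label{lem:straight}
Along a subsequence, there are $\delta=\delta_n\to0$ and $\xi=\xi_n\to0$ with $\delta\geq K^{-1/2}$ such that, for every grid of mesh $\delta$, all but $o(\delta^{-d})$ cells are $\xi$-straight.
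\end{lemma}
\begin{proof}
Let $V\subseteq\R^m$ be the image of the linear part of $(f_1,\ldots,f_m)$, and let $\pi$ be the orthogonal projection onto $V$.
Each difference $u(x)-u(x')$ has the same coordinate signs as a vector in $V$.
Consider the closure of the cone of all vectors with this property.
If $y\neq0$ lies in this closure, then some $v\in V$ agrees in sign with $y$ on the support of $y$, so $\ip yv>0$ and $\pi y\neq0$.
By compactness, $\abs{\pi y}\geq c\abs y$ on the cone.

It follows that $\pi u\colon\R^d\to V$ is continuous, injective, and proper.
By invariance of domain it is a homeomorphism.
The maps $\psi_n=u\circ(\pi u)^{-1}$ are $C$-Lipschitz and satisfy $\pi\psi_n=\mathrm{id}$.
Their images all meet $[0,1]^m$, so a subsequence converges locally uniformly to a Lipschitz map $\psi$.
By Rademacher's theorem, $\psi$ is differentiable almost everywhere.
Each derivative $D$ has norm at most $C$ and satisfies $\pi D=\mathrm{id}$.
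By the Cauchy--Binet formula, some $d$ rows of $D$ form a matrix $D_\Lambda$ with $\norm{D_\Lambda^{-1}}\leq C$.

Fix $\xi\in(0,1)$ and a large constant $C_1$.
Work in a fixed ball of $V$ containing the unit neighborhood of $\pi([-1,2]^m)$.
Let $E_\delta$ be the set of points in this ball where $\psi$ either has no derivative, or differs from its tangent map by more than $\xi\delta/C_1$ somewhere within distance $C_1\delta$.
The measure of $E_\delta$ tends to $0$ with $\delta$.
For fixed $\delta$, take $n$ so large that $\abs{\psi_n-\psi}\leq\xi\delta/C_1$ within distance $C_1\delta$ of the ball.

Pick $c_Q\in Q$, and suppose that $v_0=\pi u(c_Q)$ is within $\delta$ of a point outside $E_\delta$, with derivative $D$.
Then
\[\psi_n(v)=u(c_Q)+D(v-v_0)+O(\xi\delta/C_1)\qquad\text{for }\abs{v-v_0}\leq(C_1-1)\delta.\]
For $z\in[-2,2]^d$, the map $v\mapsto v-D_\Lambda^{-1}(\psi_n(v)_\Lambda-u_\Lambda(c_Q)-\delta z)$ sends this smaller ball into itself.
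By Brouwer's theorem it has a fixed point.
The image of $u_\Lambda$ thus has interior points, so the affine map $(f_a)_{a\in\Lambda}$ is bijective and $u_\Lambda$ is a homeomorphism.
The fixed point is $\pi u(x_Q(z))$, and (\ref{eq:straight}) follows with $D_Q=DD_\Lambda^{-1}$.

Each cell that is not straight therefore gives a ball of radius $\delta$ inside $E_\delta$.
These balls have bounded overlap because $\psi_n$ is Lipschitz.
There are consequently $O(\operatorname{vol}(E_\delta)\delta^{-d})$ such cells.
Now let $\xi$ and $\delta$ tend to $0$ sufficiently slowly.
\end{proof}

We use these $\delta$ and $\xi$ from now on, and we fix $c_Q$, $\Lambda$, and $D_Q$ for each straight cell.
Since $\delta\geq K^{-1/2}$, we have $\delta^r=e^{-o(n)}$.
Given a grid, let $Q_i$ be the cell containing $x_i$, and color $i$ by the list of slabs defining $Q_i$.
This coloring aligns every tie of $H$.
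By (\ref{eq:uniform}), it aligns $O(\delta n^2)$ ties altogether.

\subsection{Pruning}
Call a pair of cells $(Q,Q')$ \textit{clean} if no point in the closure of $Q\times Q'$ lies on two members of $\mathcal L$.
For a clean pair, convexity shows that a hyperplane $h$ is active either at all points of $h\cap(Q\times Q')\cap U^2$ or at none.

\begin{lemma}
\label{lem:rare}
The following statements hold uniformly over all grids of mesh $\delta$.
\begin{enumerate}
\item For $1/n\leq\gamma\leq1/2$, any set of at most $\gamma n$ vertices meets $O(n/\log(1/\gamma))$ ties of $H$.
\item Any set of $o(\delta^{-d})$ cells contains $o(n)$ of the points $x_i$.
\item For all but $o(n)$ ties $(i,j,h)\in H$, the pair $(Q_i,Q_j)$ is clean and $h$ is active at $(x_i,x_j)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each part uses a single term of the sum in (T1).
For the first part, let $\chi$ indicate the given set, let $\mu=1/2$, and let $\nu$ equal $1/\gamma$ on ties meeting the set and $1$ elsewhere.
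Then $\bar\nu_\chi=O(1)$, and the bound follows.

For the second part, let $\chi_i=Q_i$.
Let $\nu$ equal $1$ on aligned ties and $\delta$ elsewhere, so that $\bar\nu_\chi=O(\delta)$.
Let $\mu$ be the average of the uniform distribution on all cells and the uniform distribution on the given set $E$.
If $E$ contains $n'$ points, then (T1) gives
\[\delta^{dn}\bigl(\delta^{-d}/\abs E\bigr)^{n'}\delta^{-\abs H}\leq e^{Cn}.\]
Since $\delta^r=e^{-o(n)}$, this forces $n'=o(n)$.

For the third part, call a cell \textit{heavy} if it contains more than $\delta^{d-1/4}n$ points.
There are $o(\delta^{-d})$ heavy cells, so the first two parts show that $o(n)$ ties of $H$ meet them.
There are $O(\delta^{2-2d})$ pairs of cells that are not clean.
Those involving no heavy cell support $O(\delta^{3/2}n^2)$ ties on $[n]$.
Raise $\nu$ to $\delta^{-1/2}$ on these ties, and take $\mu$ to be uniform.
We still have $\bar\nu_\chi=O(\delta)$, so (T1) shows that $H$ contains $O(n/\log(1/\delta))$ of these ties.

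Finally, only $O(n/(K\delta))=o(n)$ vertices have a value $u_a(x_i)$ within $1/K$ of the grid.
For a tie avoiding these vertices, the active point in Proposition \ref{prop:frameworks}(b) lies in $Q_i\times Q_j$.
If this pair is clean, then $h$ is also active at $(x_i,x_j)$.
\end{proof}

Assign each $x_i$ to a zone containing it, and list the zones in decreasing order of population.
Let $\rank(i)$ be the position of the zone of $x_i$ in this list.

\begin{lemma}
\label{lem:zones}
For every fixed $k$ and all large $n$, we have $\sum_i\log\min(\rank(i),k)\leq Cn$.
\end{lemma}
\begin{proof}
In case (A) every rank is $1$, so assume (B).
Group the zones into large cubes of $k^d$ zones each, using a uniformly random shift.
Give each large cube an independent uniform number from $[k]$.
Let $\chi_i$ record the number of the large cube containing the zone of $x_i$, and the position of that zone within it.
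Thus $\abs\Sigma=k^{d+1}$.

Call two elements of $\Sigma$ \textit{linked} if their numbers agree and their positions are within a large constant distance.
At an active point $(x,y)$, the difference $x-y$ is bounded.
By Lemma \ref{lem:rare}, the number $e_0$ of ties of $H$ with unlinked ends therefore has expectation $O(n/k)+o(n)$.

Let $\mu$ be the average of the empirical distribution of $\chi$ and the uniform distribution on $\Sigma$.
Let $\mu^+(\sigma)$ be the total mass of the elements linked to $\sigma$, so that $\sum_\sigma\mu^+(\sigma)=O(1)$.
The average of $\mu^+(\chi_i)/\mu(\chi_i)$ over $i$ is then $O(1)$, and the AM-GM inequality gives $\prod_i\mu^+(\chi_i)\leq e^{Cn}\prod_i\mu(\chi_i)$.
Let $\nu(\sigma,\sigma',h)$ equal $1/\max(\mu(\sigma),\mu(\sigma'))$ on linked pairs and $1$ elsewhere.
Then $\bar\nu_\chi=O(1)$.

A nonzero term in a maximal minor of the matrix of normals assigns each tie of $H$ to one of its ends, with at most $d$ ties per vertex.
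A tie with linked ends that is assigned to $i$ has weight at least $1/\mu^+(\chi_i)$.
Since $\mu^+\geq1/(2\abs\Sigma)$, (T1) yields
\[(d-1)\sum_i\log\frac1{\mu(\chi_i)}\leq Cn+(r+e_0)\log(2k^{d+1}).\]
Two distinct zones receive the same element of $\Sigma$ with probability at most $1/k$.
The expectation of $\mu(\chi_i)$ is therefore at most $1/\rank(i)+1/k$.
Taking expectations and applying Jensen's inequality proves the lemma, because $d\geq2$.
\end{proof}

Pass to a subsequence along which the proportion of vertices of rank $j$ converges to a limit $p_j$, for every $j$.
Lemma \ref{lem:zones} gives
\begin{equation}
\label{eq:ranks}
\sum_jp_j\log j<\infty.
\end{equation}

\begin{lemma}
\label{lem:prune}
For each small $\eps>0$ there are $\Delta$ and $k$ with the following property.
For every $R\geq2$ and all large $n$, there are a grid of mesh $\delta$ and a framework $G\subseteq H$ such that:
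\begin{enumerate}
\item We have $\abs G\geq dn-C\eps n$, and $G$ is $R$-spread with maximum degree at most $\Delta$.
\item For every $(i,j,h)\in G$, the pair $(Q_i,Q_j)$ is clean and $h$ is active at $(x_i,x_j)$.
\item If $i$ is not isolated in $G$, then $Q_i$ is $\xi$-straight, its closure lies in the interior of one of the first $k$ zones, and each $u_a(x_i)$ is at distance at least $\eps\delta$ from the grid.
\end{enumerate}
\end{lemma}
\begin{proof}
For a random translate of $\delta\mathbb Z$, a given vertex has a value within $\eps\delta$ of the grid with probability at most $2m\eps$.
Choose a grid for which such vertices meet $O(\eps n)$ ties, and delete those ties.

At most $2dn/\Delta$ vertices have degree above $\Delta$, and at most $Cn/\log k$ have rank above $k$.
For large $\Delta$ and $k$, Lemma \ref{lem:rare} shows that these vertices meet at most $\eps n$ ties, which we delete.
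The boundaries of the first $k$ zones meet $O(k\delta^{1-d})$ closed cells.
By Lemmas \ref{lem:straight} and \ref{lem:rare} and by (T2), the remaining conditions cost $o(n)$ further ties.
\end{proof}

\subsection{Singular Values}
Let $G$ be as in Lemma \ref{lem:prune}, and let $n_0$ be its number of non-isolated vertices.
Independence of the normals gives $dn_0\geq\abs G$, so $n-n_0=O(\eps n)$.
Place each non-isolated vertex $i$ at $x_{Q_i}(z_i)$, where $z_i\in[-2,2]^d$.
For a tie $e\in G$ with equation $f_a(x_i)=f_b(x_j)$, define
\[\operatorname{gap}_e(z)=\frac{u_a(x_{Q_i}(z_i))-u_b(x_{Q_j}(z_j))}{\delta}.\]
This is continuous in $z$, and it vanishes exactly when the tie is satisfied.
By (\ref{eq:straight}),
\begin{equation}
\label{eq:gap}
\norm{\operatorname{gap}(z)-\mathbf b-Jz}_\infty\leq2\xi,
\end{equation}
where $\mathbf b_e=(u_a(c_{Q_i})-u_b(c_{Q_j}))/\delta$ and $(Jz)_e=(D_{Q_i}z_i)_a-(D_{Q_j}z_j)_b$.
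The configuration $X$ corresponds to a vector $z^0\in[-1,1]^{dn_0}$ with $\operatorname{gap}(z^0)=0$.

We also need the matrix $A$ whose rows are the normals of the ties of $G$.
Each row consists of two nonzero parts, one at each end of the tie.
For $\sigma\in\{\pm1\}^G$, let $A_\sigma$ be obtained by multiplying the second part of row $e$ by $\sigma_e$.
The random signs below are a device of Godsil and Gutman \cite{gg}, and the use of a determinant to limit small eigenvalues follows L\"uck \cite{luck}.

\begin{lemma}
\label{lem:singular}
There is a $\kappa_0>0$, depending only on $\eps$, such that for large $n$ the matrix $JJ^T$ has $O(\eps n)$ eigenvalues below $\kappa_0^2$.
The same holds for $A_\sigma A_\sigma^T$, for some $\sigma$.
\end{lemma}
\begin{proof}
We start with $A$.
Choose a nonzero maximal minor of $A$.
The corresponding minor of $A_\sigma$ is a nonzero multilinear polynomial in $\sigma$.
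Each coefficient is a determinant in which every row retains just one of its two parts.
A nonzero coefficient is thus, up to sign, a product of at most $n$ minors formed from the gradients of $f_1,\ldots,f_m$, and has absolute value at least $c^n$.
Averaging the square of the polynomial over $\sigma$ and using the Cauchy--Binet formula gives a $\sigma$ with $\det(A_\sigma A_\sigma^T)\geq c^{2n}$.
The trace is $O(n)$, so $O(n/\log(1/\kappa_0))$ eigenvalues lie below $\kappa_0^2$.

For $J$, we show that many small singular values would give more approximate solutions than (T1) permits.
Fix a large $L$.
Let $E\subseteq\R^{dn_0}$ be the span of the eigenvectors of $J^TJ$ with eigenvalue at most $L^{-2}$, and put $p=\dim E$.
Since $\abs G\leq dn_0$, at most $p$ eigenvalues of $JJ^T$ are at most $L^{-2}$.

Choose $\zeta$ uniformly from $E\cap[-1,1]^{dn_0}$.
Move each non-isolated point to $x_{Q_i}(z_i^0+\zeta_i)$, and leave the other points in place.
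Let $\chi_i$ record the integers $\lfloor Lu_a/\delta\rfloor$ at the new position of $i$.
There are $O((L/\delta)^d)$ possibilities for $\chi_i$, and we take $\mu$ to be uniform on them.
For a tie $e$ with equation $f_a(x_i)=f_b(x_j)$, put
\[\iota_e=(\chi_i)_a-(\chi_j)_b,\qquad\nu_\chi(e)=\frac\delta L+\frac1{(1+\abs{\iota_e})^2}.\]
Take $n$ so large that $L\xi\leq1$ and $\delta/L\geq1/K$.
For $e\in G$ we have $\abs{\iota_e}\leq L\abs{(J\zeta)_e}+O(1)$, and $\norm{J\zeta}_1\leq dn/L$.
For $e\in H\setminus G$ we have $\abs{\iota_e}=O(L)$.
Hence
\begin{equation}
\label{eq:weights}
\prod_{e\in H}\nu_\chi(e)\geq e^{-Cn}L^{-2\abs{H\setminus G}}.
\end{equation}

Next we bound $\bar\nu_\chi$.
For an arbitrary tie, put $y=(u_a(x_i)-u_b(x_j))/\delta$, computed at $X$.
Then $\iota_e=L(y+\lambda)+O(1)$, where $\lambda$ is a linear function of $\zeta$ with $\abs\lambda\leq C$.
Either $\lambda=0$, or $\lambda$ has a symmetric log-concave density, which is at most $1/(2\abs s)$ at any $s\neq0$.
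Splitting according to whether $\abs{y+\lambda}\geq\abs y/2$ shows that the expectation of $(1+\abs{\iota_e})^{-2}$ is $O(1/(1+L\abs y))$.
For $\abs y\geq2C$ it is $O((Ly)^{-2})$.
By (\ref{eq:uniform}), each interval of length $1/L$ contains the value $y$ for $O(\delta n^2/L)$ ties.
Summing over these intervals shows that $\bar\nu_\chi$ has expectation $O((\delta/L)\log L)$.
With probability at least $1/2$, it is at most twice its expectation.

Finally, $\chi$ determines every coordinate of $\zeta$ to within $1/L$.
The vectors $\zeta$ giving one $\chi$ therefore lie in a $p$-dimensional ball of radius $\sqrt{dn}/L$, whose volume is at most $L^{-p}e^{Cn}$.
By Theorem \ref{thm:vaaler}, at least $L^pe^{-Cn}$ distinct maps $\chi$ satisfy both (\ref{eq:weights}) and $\bar\nu_\chi\leq C(\delta/L)\log L$.
Now (T1) gives
\[L^{p-2\abs{H\setminus G}}\left(\frac\delta L\right)^{dn}\left(\frac L{\delta\log L}\right)^{\abs H}\leq e^{Cn}.\]
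Since $(\delta/L)^r=e^{-o(n)}$, we get $p\leq2\abs{H\setminus G}+O(n\log\log L/\log L)$.
This is $O(\eps n)$ when $L$ is large in terms of $\eps$.
\end{proof}

\section{From Frameworks to Graphs}
The parameters are now chosen in the following order.
We fix a small $\eps$, which determines $\Delta$, $k$, and $\kappa_0$.
We take $R$ large, then fix one large $n$, and finally let $q\to\infty$.
Put $N=qn$.
We write $\omega$ for any positive quantity that depends only on $\eps$ and tends to $0$ with $\eps$.

Color $G$ by cells, and let $\mathcal G_q$ be the family of Lemma \ref{lem:census} for its main census.
Each member has $q\abs G=dN-O(\eps N)$ ties and $N_0=qn_0$ non-isolated vertices.
In (T3) we have $T=O(\delta n^2)$, so the binomial coefficient is at most $(\delta n)^{dn-\abs G}e^{\omega n}$.
Lemma \ref{lem:census} then gives
\begin{equation}
\label{eq:many}
\abs{\mathcal G_q}\geq N^{dN}(\delta N)^{q\abs G-dN}e^{(\Phi-\omega)N}.
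\end{equation}

In the next three subsections we fix $G'\in\mathcal G_q$ and ignore its isolated vertices.
We continue to write $Q_i$ for the cell given by the color of $i$.
The definitions of $\operatorname{gap}$, $\mathbf b$, $J$, and $A$ use only colors and ties, so they apply to $G'$, and (\ref{eq:gap}) remains true.

\subsection{An Approximate Solution}
For a cell $Q$, let $Q^\circ$ be the open convex set of points of $Q$ whose values $u_a$ are all at distance greater than $\eps\delta/4$ from the grid.
Put $\eta=c\eps$, for a small constant $c$.

\begin{lemma}
\label{lem:transfer}
There is a $\kappa>0$, depending only on $\eps$, such that $G'$ has the following properties.
\begin{enumerate}
\item There is a set $S_1\subseteq G'$, missing $O(\eps N)$ ties, such that $\norm{J^Tw}_2\geq\kappa\norm w_2$ and $\norm{A^Tw}_2\geq\kappa\norm w_2$ for all $w$ supported on $S_1$.
\item There is a vector $z^*\in[-1,1]^{dN_0}$ with $\norm{\mathbf b+Jz^*}_1\leq C(\xi+\Delta/\sqrt R)N$, such that $x_{Q_i}(z_i^*+z_i)\in Q_i^\circ$ whenever $\norm{z_i}_\infty\leq2\eta$.
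\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $R$ is large in terms of $l$.
The $(e,e)$ entry of $(JJ^T)^l$ depends only on a neighborhood of $e$, which is a tree determined by the $R$-descriptor of $e$.
The trace of $(JJ^T)^l$ for $G'$ is therefore $q$ times its value for $G$.
The same holds for $(AA^T)^l$.
Replacing $A$ by $A_\sigma$ does not change this trace, because on a tree the signs $\sigma$ can be undone by negating rows and negating the columns at some vertices.

All of these spectra lie in $[0,C\Delta]$.
Take a continuous function with values in $[0,1]$ that equals $1$ up to $\kappa_0^2/2$ and $0$ from $\kappa_0^2$ onward, and approximate it on $[0,C\Delta]$ to within $\eps$ by a polynomial.
Lemma \ref{lem:singular} then shows that, for $G'$, each of $JJ^T$ and $AA^T$ has $O(\eps N)$ eigenvalues below $\kappa_0^2/2$.
For each matrix, apply Theorem \ref{thm:ri} to the projection onto the remaining eigenspaces.
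The intersection of the two resulting sets is $S_1$.

For the second statement we first work in $G$.
Let $z^{(l)}_i$ be the average of $z^0_j$ over the vertices $j$ with $\tau_l(j)=\tau_l(i)$.
The vectors $z^{(l)}$ are orthogonal projections of $z^0$ onto increasing subspaces.
Hence $\norm{z^{(l+1)}-z^{(l)}}_2^2\leq dn/R$ for some $l<R$.

Consider the ties with a given $l$-descriptor.
Their first ends are distinct and form a union of classes of $\tau_{l+1}$, and so do their second ends.
Thus $Jz^0$ and $Jz^{(l+1)}$ have the same average over these ties, while $\mathbf b+Jz^{(l)}$ is constant on them.
Averaging does not increase the $\ell_1$ norm, so
\[\norm{\mathbf b+Jz^{(l)}}_1\leq\norm{\mathbf b+Jz^0}_1+\norm{J(z^{(l+1)}-z^{(l)})}_1\leq C(\xi+\Delta/\sqrt R)n.\]
Define $z^*$ on $G'$ by the same function of $\tau_l$.
Every descriptor occurs $q$ times as often in $G'$, which gives the stated bound.

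By Lemma \ref{lem:prune} and (\ref{eq:straight}), each coordinate of $u(c_{Q_i})+\delta D_{Q_i}z_i^0$ is at least $(\eps-\xi)\delta$ inside its slab.
This condition is convex, so it also holds for $z_i^*$.
A second use of (\ref{eq:straight}) proves the last assertion.
\end{proof}

\subsection{Broken Circuits}
A census sees only short paths, whereas the nbc condition involves linear dependencies of every length.
We now remove the long dependencies.

\begin{lemma}
\label{lem:long}
There is a set $S_2\subseteq S_1$, missing $O(\eps N)$ ties, with the following properties.
\begin{enumerate}
\item No function $f_a(x_i)$ is constant on $F_{S_2}$.
\item If the normal of a tie $(i,j,h)$ lies in the span of the normals of $S_2$, then its unique expansion is supported on a path from $i$ to $j$ of length at most $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call the gradient of a function $f_a(x_i)$ a \textit{slot} at $i$.
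Every normal is a difference of two slots.
Choose $L$ with $m\Delta(1-\eps)^L\leq\eps$, put $\lambda=c/\Delta$, and put $\theta=c\lambda^L\min(1,\kappa)$, where $c$ is small.
These depend only on $\eps$, so we may assume that $R\geq L$.

Let $v$ be a slot at $i$.
Write its projection onto the span of $S_1$ as $A^Tw$, with $w$ supported on $S_1$, and suppose that $\norm{v-A^Tw}_2<\theta$.
Looking at the coordinates of $x_i$, we find a tie $e_1$ at $i$ with $\abs{w_{e_1}}\geq\lambda$.
At the other end of $e_1$, its contribution must be cancelled to within $\theta$.
Hence a different tie $e_2$ there has $\abs{w_{e_2}}\geq\lambda^2$.
There are no short cycles, so we can continue to a path $e_1,\ldots,e_L$ on which $\abs w\geq\lambda^L$.
If $w'$ is supported on $S_1$ and vanishes on a tie of this path, then
\[\norm{v-A^Tw'}_2\geq\norm{A^T(w-w')}_2\geq\kappa\lambda^L\geq\theta.\]

Delete each tie of $S_1$ independently with probability $\eps$.
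A given slot remains at distance less than $\theta$ from the span with probability at most $(1-\eps)^L$.
Whenever this happens, delete all ties at its vertex.
The expected number of deletions is $O(\eps N)$, and we fix an outcome with at most that many.
Every slot is now at distance at least $\theta$ from the span.
This proves the first statement, which survives further deletions.

Let $\Pi$ be the projection onto the orthogonal complement of the current span.
If the difference of two slots $v$ and $v'$ lies in the span, then $\ip{\Pi v}{v'}=\norm{\Pi v}_2^2\geq\theta^2$.
Since $\sum_{v'}\ip{\Pi v}{v'}^2=O(1)$, only $O(N/\theta^4)$ ties have their normals in the span.
Consider those whose expansions use more than $R$ ties.
After a second round of independent deletions with probability $\eps$, the expected number that remain in the span is $O(N\theta^{-4}(1-\eps)^R)$.
This is at most $\eps N$ for large $R$.
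Delete one more tie from each such expansion, and fix an outcome $S_2$ with $O(\eps N)$ deletions in total.

Every remaining expansion uses at most $R$ ties, so its support is a forest.
Nothing can cancel at a leaf of this forest.
Its only possible leaves are thus $i$ and $j$, and it is a path between them.
\end{proof}

Let $\mathcal A$ be the list of ties $(i,j,h)$ such that $(Q_i,Q_j)$ is clean and $h$ is active somewhere in $Q_i\times Q_j$.
It depends only on the coloring, and it contains $G'$.

\begin{corollary}
\label{cor:nbc}
Every subset $S$ of $S_2$ is an nbc set of $\mathcal A$.
\end{corollary}
\begin{proof}
The normals are independent by Lemma \ref{lem:transfer}.
Suppose that $e=(i,j,h)\in\mathcal A$ contains $F_{\{e'\in S\,:\,e'>e\}}$.
By Lemma \ref{lem:long}, $e$ is implied by a path from $i$ to $j$ of length at most $R$, all of whose ties are larger than $e$.
By Lemma \ref{lem:census}, this path has a copy in $G$, with ends $i'$ and $j'$.
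The vertices of the copy lie in the same distinct blocks, so they have the same relative order.
Hence the copy implies the tie $(i',j',h)$ and consists of larger ties.
In particular $(x_{i'},x_{j'})\in h$.
This point lies in $Q_i\times Q_j$, so $h$ is active there.
This contradicts Proposition \ref{prop:frameworks}(c).
\end{proof}

\subsection{Exact Solutions}
The next lemma turns an approximate solution into an exact solution of most of the equations.
It also places one coordinate on the boundary of a box for each remaining degree of freedom.

\begin{lemma}
\label{lem:brouwer}
Let $J$ be a matrix with $p$ columns, each of $\ell_1$ norm at most $M$, such that $\norm{J^Tw}_2\geq\kappa\norm w_2$ for all $w$.
Let $B\supseteq[-\eta,\eta]^p$ be a product of compact intervals, and let $E>0$.
Let $F$ be a continuous map on $B$ with $\norm{F(z)-Jz}_1\leq E$ throughout.
Then there is a $z\in B$ such that the set $S=\{e:F_e(z)=0\}$ misses at most $2ME/(\eta\kappa^2)$ rows, and at least $p-\abs S$ coordinates of $z$ are endpoints of their intervals.
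\end{lemma}
\begin{proof}
Fix a small generic vector $\gamma\in\R^p$.
For a vector $y$, let $z$ minimize $\norm{Jz+y}_1+\ip\gamma z$ over $B$.
Let $S$ be the set of zero entries of $Jz+y$, and let $P$ be the set of coordinates of $z$ that are endpoints.
The optimality condition gives a vector $w$ with $\norm w_\infty\leq1$, equal to the sign of $Jz+y$ outside $S$, such that $z$ minimizes $\ip{J^Tw+\gamma}{\cdot}$ over $B$.
In particular, $J^Tw+\gamma$ is supported on $P$.

It follows that $\gamma$ plus a signed sum of the rows outside $S$ lies in the span of the rows in $S$ and the unit vectors in $P$.
There are finitely many such signed sums and spans.
Since $\gamma$ is generic, the span must be $\R^p$.
Thus $\abs S+\abs P\geq p$.
Moreover, $z$ is determined by $y$, $S$, $P$, and the choice of endpoints.
The minimizers for $y$ therefore form a finite convex set, which is a single point $z(y)$.
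By uniqueness and compactness, $z(y)$ is continuous in $y$.

Brouwer's theorem now gives a point $z\in B$ that is the minimizer for $y=F(z)-Jz$.
At this point $Jz+y=F(z)$, and
\[0\leq\ip{w}{Jz+y}\leq E-\eta\norm{J^Tw+\gamma}_1-\ip\gamma z.\]
If $\gamma$ is small enough, then $\norm{J^Tw}_1\leq2E/\eta$.
The number of rows outside $S$ is at most
\[\norm w_2^2\leq\kappa^{-2}\norm{J^Tw}_1\norm{J^Tw}_\infty\leq\frac{2ME}{\eta\kappa^2}.\qedhere\]
\end{proof}

Put $\Omega=\prod_iQ_i^\circ$.

\begin{proposition}
\label{prop:volume}
There are a set $S\subseteq S_2$ with $\abs{G'\setminus S}=O(\eps N)$ and a set $P$ of $dN_0-\abs S$ pairs $(i,a)$ such that the image of $F_S\cap\Omega$ under $(u_a(x_i))_{(i,a)\in P}$ has volume at least $\delta^{\abs P}e^{-\omega N}$.
\end{proposition}
\begin{proof}
Choose a random box $B\subseteq\R^{dN_0}$ containing $0$, whose faces are at independent uniform distances in $[\eta,2\eta]$ from $0$.
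Apply Lemma \ref{lem:brouwer} to $F(z)=\operatorname{gap}(z^*+z)$, using the rows in $S_2$.
By (\ref{eq:gap}) and Lemma \ref{lem:transfer}, we may take $M=C\Delta$ and $E=C(\xi+\Delta/\sqrt R)N$.
Since $R$ and $n$ are large, at most $\eps N$ rows are missed.

For every $B$ we obtain a set $S$ and a point of $F_S\cap\Omega$ for which $z$ lies on $dN_0-\abs S$ specified faces of $B$, in distinct coordinate directions.
Both $\abs{S_2\setminus S}$ and $dN_0-\abs S$ are $O(\eps N)$, so there are at most $e^{\omega N}$ choices for $S$ and these faces.
One choice occurs with probability at least $e^{-\omega N}$.
Each coordinate of $\delta z$ is a translate of one of the functions $u_a(x_i)$.
The corresponding image thus has volume at least $(\eta\delta)^{\abs P}e^{-\omega N}$, and $\eta^{\abs P}\geq e^{-\omega N}$.
\end{proof}

\subsection{Counting the Graphs}
\begin{proof}[Proof of Theorem \ref{thm:main}]
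We first choose the auxiliary points.
Only the cells of the non-isolated vertices of $G$ will be used.
For $j\leq k$, let $Z_j$ be the union of the closures of those cells that lie in the $j$th zone.
For each nonempty $Z_j$ and each $a$, take a probe $(I,g)$ for $(Z_j,a)$.
Divide $\varphi(I)\cap(-1,2)$ into $\ell_j=\lceil\eps N/j^2\rceil$ equal intervals, and apply Lemma \ref{lem:ruler} to their preimages under $\varphi$.
In quantile coordinates, the thresholds of any resulting ruler cut $\varphi(I)\cap(-1,2)$ into pieces of length at most $6/\ell_j$.

Taking one ruler for each pair $(j,a)$ uses $M=O(\eps N)$ points in all.
Since $\sum_j(\eps/j^2)\log(j^2/\eps)\leq\omega$, there are at least $N^{dM}e^{-\omega N}$ ways to choose these rulers, and they give distinct graphs.
We add the set $Y_0$ of Lemma \ref{lem:separate} for $Z=\bigcup_jZ_j$.
Here $\rho$ is chosen so small that distinct sets $Q^\circ$ are more than $\rho$ apart, and so that no segment of length at most $2\rho$ in the product of a clean pair meets two members of $\mathcal L$.
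The size of $Y_0$ does not depend on $q$.
Let $Y$ be any one of the resulting auxiliary configurations, perturbed to be generic.

Next we restrict $\mathcal G_q$ to a subfamily $\mathcal G$ whose members have the same isolated vertices, with the same colors.
There are at most $\delta^{-d(N-N_0)}e^{\omega N}$ possibilities for these data.
By (\ref{eq:many}), we can arrange that
\begin{equation}
\label{eq:subfamily}
\abs{\mathcal G}\geq N^{dN_0}(\delta N)^{q\abs G-dN_0}e^{(\Phi-\omega)N}.
\end{equation}
For a coloring $\chi$ occurring in $\mathcal G$, write $\Omega_\chi$ and $\mathcal A_\chi$ for the objects defined above.
Let $\mathcal W_\chi$ consist of the hyperplanes $f_a(x_i)=v$, where $Q_i\subseteq Z_j$ and $v$ is one of the $\ell_j$ thresholds of the ruler for $(j,a)$.

We claim that distinct pairs consisting of a coloring $\chi$ and a region of $\mathcal A_\chi\cup\mathcal W_\chi$ in $\Omega_\chi$ give distinct graphs once $Y$ is appended.
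Indeed, suppose that generic points $(x_i)$ and $(x_i')$ of two such regions give the same graph.
The set $Y_0$ forces $\abs{x_i-x_i'}<\rho$ for all $i$, so the colorings agree.
The rulers show that no member of $\mathcal W_\chi$ separates the two points.
If $(i,j,h)\in\mathcal A_\chi$ separated them, then the segment from $(x_i,x_j)$ to $(x_i',x_j')$ would cross $h$ at an active point and meet no other member of $\mathcal L$.
The edge $ij$ would then be present in exactly one of the graphs.
This proves the claim.

Each $G'\in\mathcal G$ gives a coloring $\chi$ and sets $S$ and $P$ as in Proposition \ref{prop:volume}.
By Corollary \ref{cor:nbc}, $S$ is an nbc set of $\mathcal A_\chi$.
By Lemma \ref{lem:long}, no member of $\mathcal W_\chi$ contains $F_S$.
Let $j(i)$ be the index of the zone containing $Q_i$.
On each region of $\mathcal W_\chi$ in $F_S\cap\Omega_\chi$, the function $u_a(x_i)$ varies by at most $6/\ell_{j(i)}$.
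The number of these regions therefore satisfies
\[\operatorname{reg}(S)\geq e^{-\omega N}\prod_{(i,a)\in P}\frac{\eps\delta N}{6j(i)^2}.\]
We have $\abs P=O(\eps N)$, and each vertex occurs at most $d$ times in $P$.
Since $n$ is large, (\ref{eq:ranks}) gives
\[\sum_{(i,a)\in P}\log j(i)\leq\abs P\log\frac1\eps+dN\Bigl(\eps+\sum_{j>1/\eps}p_j\log j\Bigr)\leq\omega N.\]
Hence $\operatorname{reg}(S)\geq(\delta N)^{dN_0-\abs S}e^{-\omega N}$.

The coloring $\chi$ aligns $O(\delta N^2)$ ties, and $G'$ is obtained from $S$ by adding $O(\eps N)$ of them.
A given pair $(\chi,S)$ thus comes from at most $(\delta N)^{q\abs G-\abs S}e^{\omega N}$ members of $\mathcal G$.
By the claim, Proposition \ref{prop:nbc}, and (\ref{eq:subfamily}), the number of graphs extending the graph of $Y$ is at least
\[\sum_{(\chi,S)}\operatorname{reg}(S)\geq\abs{\mathcal G}(\delta N)^{dN_0-q\abs G}e^{-\omega N}\geq N^{dN_0}e^{(\Phi-\omega)N}.\]
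All powers of $\delta$ have cancelled.
Put $N_1=N_0+M+\abs{Y_0}$, so that $\abs{N_1-N}\leq C\eps N$.
Summing over the choices of rulers gives
\[s_{N_1}\geq N_1^{dN_1}e^{(\Phi-\omega)N_1}\qquad\text{for all large }q.\]

Finally, let $N'$ be any large integer, and take $q=\lfloor N'/((1+C\eps)n)\rfloor$.
Then $0\leq N'-N_1=O(\eps N')$.
By (\ref{eq:super}) and Corollary \ref{cor:lower},
\[s_{N'}\geq s_{N_1}s_{N'-N_1}\geq(N')^{dN'}e^{(\Phi-\omega)N'}.\]
The lower limit of $\frac1{N'}\log(s_{N'}/(N')^{dN'})$ over all integers $N'$ is therefore at least $\Phi-\omega$.
Letting $\eps\to0$ shows that the sequence in Theorem \ref{thm:main} converges to $e^\Phi$.
\end{proof}

\section{Further Directions}
\subsection{Values of the Constants}
The proof uses compactness, and it gives neither the values of the constants nor a rate of convergence.
It would be interesting to compute the constant for unit squares, or to show that the constants are computable when the unit ball has rational vertices.

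\subsection{Other Rules}
Admissibility is stronger than the separation hypothesis in Sauermann's theorem.
For example, our construction of probes for balls of varying radius uses central symmetry, so it does not cover the homothetic copies of a triangle.
We expect that separation is enough.

\begin{conjecture}
Theorem \ref{thm:main} holds for every linear rule that satisfies the conclusion of Lemma \ref{lem:separate}.
\end{conjecture}

For Conjecture \ref{conj:mm}, the first obstacle is Proposition \ref{prop:frameworks}.
A system of $dn$ independent linear equations in $dn$ unknowns has one solution, whereas a system of tangencies between circles can have exponentially many isolated solutions.
Extending the present method would require control of that multiplicity for typical systems, up to a factor $e^{o(n)}$.

\begin{thebibliography}{99}
\bibitem{alon} N. Alon and E. R. Scheinerman, Degrees of freedom versus dimension for containment orders, \emph{Order} 5 (1988), 11--16.
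\bibitem{bender} E. A. Bender and E. R. Canfield, The asymptotic number of labeled graphs with given degree sequences, \emph{J. Combin. Theory Ser. A} 24 (1978), 296--307.
\bibitem{bollobas} B. Bollob\'as, A probabilistic proof of an asymptotic formula for the number of labelled regular graphs, \emph{European J. Combin.} 1 (1980), 311--316.
\bibitem{bc} C. Bordenave and P. Caputo, Large deviations of empirical neighborhood distribution in sparse random graphs, \emph{Probab. Theory Related Fields} 163 (2015), 149--222.
\bibitem{bukh} B. Bukh and R. A. Jeffs, Enumeration of interval graphs and $d$-representable complexes, arXiv:2203.12063.
\bibitem{gg} C. D. Godsil and I. Gutman, On the matching polynomial of a graph, in \emph{Algebraic Methods in Graph Theory}, North-Holland, 1981, 241--249.
\bibitem{hanlon} P. Hanlon, Counting interval graphs, \emph{Trans. Amer. Math. Soc.} 272 (1982), 383--426.
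\bibitem{luck} W. L\"uck, Approximating $L^2$-invariants by their finite-dimensional analogues, \emph{Geom. Funct. Anal.} 4 (1994), 455--481.
\bibitem{mm} C. McDiarmid and T. M\"uller, The number of disk graphs, \emph{European J. Combin.} 35 (2014), 413--431.
\bibitem{minty} G. J. Minty, Monotone (nonlinear) operators in Hilbert space, \emph{Duke Math. J.} 29 (1962), 341--346.
\bibitem{sauermann} L. Sauermann, On the speed of algebraically defined graph classes, \emph{Adv. Math.} 380 (2021), 107593.
\bibitem{ss} D. A. Spielman and N. Srivastava, An elementary proof of the restricted invertibility theorem, \emph{Israel J. Math.} 190 (2012), 83--91.
\bibitem{vaaler} J. D. Vaaler, A geometric inequality with applications to linear forms, \emph{Pacific J. Math.} 83 (1979), 543--553.
\bibitem{warren} H. E. Warren, Lower bounds for approximation by nonlinear manifolds, \emph{Trans. Amer. Math. Soc.} 133 (1968), 167--178.
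\bibitem{whitney} H. Whitney, A logical expansion in mathematics, \emph{Bull. Amer. Math. Soc.} 38 (1932), 572--579.
\bibitem{zaslavsky} T. Zaslavsky, A combinatorial analysis of topological dissections, \emph{Adv. Math.} 25 (1977), 267--285.
\end{thebibliography}
\end{document}
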